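\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry,enumerate,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Vol}{Vol}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[One barrier for ancient Gauss curvature flows]{One barrier for ancient Gauss curvature flows of bounded width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the existence theorems of B.~Choi, K.~Choi and Noh for ancient pancakes with flat sides under the Gauss curvature flow, and for ancient sausages under the $\alpha$-Gauss curvature flow with $\alpha>\frac12$. Both follow from Jensen's inequality and a single explicit barrier, and the argument works in every dimension $n\ge2$.
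\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Gauss curvature flow goes back to Firey's 1974 study \cite{Fir74} of the shapes of worn stones. It is the case $\alpha=1$ of the \emph{$\alpha$-Gauss curvature flow} ($\alpha$-GCF), in which convex hypersurfaces $\Sigma_t\subset\R^{n+1}$ with outer unit normal $\nu$ and Gauss curvature $K$ move by
\begin{equation}\label{eq:flow}
X_t=-K^\alpha\nu .
\end{equation}
Smooth, closed, strictly convex solutions contract to points by Tso \cite{Tso85} and Chow \cite{Cho85}. For $\alpha>\frac1{n+2}$ they become round, by Andrews \cite{And99} when $n=2$, $\alpha=1$, and by Andrews--Guan--Ni \cite{AGN16} and Brendle--Choi--Daskalopoulos \cite{BCD17} in general. Weakly convex solutions behave differently: Hamilton \cite{Ham94} found that a flat side can survive for a positive time.

\bigskip

A solution is \emph{ancient} if it exists for all sufficiently negative times. The model of a compact ancient solution of bounded width is the paperclip of the curve shortening flow; see \cite{DHS10}. Analogues were constructed for the mean curvature flow by Wang \cite{Wan11} and Bourni--Langford--Tinaglia \cite{BLT21}, and for $n=1$, $\alpha\in(\frac12,1)$ in \cite{BCN+22}. For $\alpha>\frac12$, Urbas \cite{Urb98} found translating solutions of \eqref{eq:flow} in cylinders, and for $\alpha=1$, Choi--Choi--Daskalopoulos \cite{CCD24} found compact ancient ones. Recently, B.~Choi, K.~Choi and Noh \cite{CCN25} constructed ancient pancakes and sausages for \eqref{eq:flow} in $\R^3$.

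\subsection{Main theorems}

Our aim is a simpler proof of the two main theorems of \cite{CCN25}.

\begin{theorem}[{pancake, \cite[Theorem 1.1]{CCN25}}]\label{thm:pancake}
For every $b>0$, the Gauss curvature flow in $\R^3$ has a compact convex ancient viscosity solution which is $Z_2\times O(2)$-symmetric, is of class $C^{1,1}$, and lies in the slab $\{|x_1|\le b\}$. At all sufficiently negative times it has a flat side in each of the planes $\{x_1=\pm b\}$, and these sides exhaust the planes as $t\to-\infty$.
\end{theorem}

\begin{theorem}[{sausage, \cite[Theorem 1.2]{CCN25}}]\label{thm:sausage}
For every $\alpha>\frac12$ and every disk $B\subset\R^2$ centered at the origin, the $\alpha$-GCF in $\R^3$ has a compact convex ancient viscosity solution which is $O(2)\times Z_2$-symmetric and is asymptotic to $\partial B\times\R$ as $t\to-\infty$. If $\alpha>1$, it touches $\partial B\times\R$ at all sufficiently negative times.
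\end{theorem}

A slab and a solid cylinder differ only in the number $k$ of unbounded directions, and we treat them together. Write points as $(x,y)\in\R^{n+1-k}\times\R^k$, and put
\[
\cC=\{|x|\le1\},\qquad \cC(h,l)=\{|x|\le h,\ |y|\le l\}.
\]
We call a set \emph{symmetric} if it is invariant under $O(n+1-k)\times O(k)$. The two theorems come from the cases $(n,k)=(2,2)$ and $(2,1)$ of the following one.

\begin{theorem}[ancient solution in $\cC$]\label{thm:main}
Let $n\ge2$, $1\le k\le n$ and $\alpha>\frac1{k+1}$, and set
\[
m=1+(k-1)\alpha,\qquad \delta=(k+1)\alpha-1>0 .
\]
The $\alpha$-GCF has a compact convex symmetric ancient viscosity solution $\Sigma_t=\partial\cK_t\subset\cC$ which shrinks to the origin and, for some constants $c>0$ and $A\ge0$, satisfies
\begin{equation}\label{eq:main}
\cC\bigl(1-A|t|^{-\delta/m},\,c|t|^{1/m}\bigr)\subset\cK_t
\end{equation}
at all sufficiently negative times. If $\alpha>\frac1k$, then one can take $A=0$.
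\end{theorem}

The difficulty is to show that long approximating solutions keep their width. In \cite{CCN25}, this is done by locating the minimum of $K$ and applying the touching circle argument of \cite{BLT21}. For the pancake, that takes rotated paperclips as initial data and a maximum principle for the ratio of the principal curvatures; a further barrier then produces the flat sides. For sausages with $\alpha<1$, it takes initial data of prescribed Gauss curvature and maximum principles for the speed and its derivative. Sausages with $\alpha>1$ are glued from two translators, and the case $\alpha=1$ is taken from \cite{CCD24}.

Here all cases have the same proof. It uses no evolution equation for curvature, no paperclip and no translator, and any rounding of a long truncated cylinder serves as initial data. The idea is to let the barrier depend on time only through a weighted mean width $L$ of the solution itself. The edge of the barrier then stays inside the solution automatically. Jensen's inequality gives $-L'/L\ge cL^{-m}$, while a solution touching the barrier has speed at most $CL^{-2k\alpha}=CL^{-m-\delta}$. So the barrier retreats faster than the solution as long as $L$ is large.

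Several ingredients have precedents. Barriers with flat sides are due to Hamilton \cite{Ham94}; see also \cite{AMZ13}. The closest to ours is the frying pan of \cite[Section 4]{CCN25}, whose edge is controlled by a volume bound. That thin convex solutions lose only a summable amount of width is a principle of \cite{Wan11,BLT21}. Fixing the origin of time by a geometric normalization follows \cite{Whi03,HH16}. The projection formula in Lemma \ref{lem:length} is the one which determines the speed of a translator in \cite{Urb98}.

\subsection{Outline of the paper}

Section \ref{sec:prelim} states the general facts that we quote, all of which are also used in \cite{CCN25}, and proves a compactness lemma. Section \ref{sec:width} contains the width estimate, and Section \ref{sec:proof} completes the proofs of the three theorems. Section \ref{sec:further} is not needed for them. It determines the radius of the flat sides up to a bounded error, and shows that the sausages end as round points.

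\section{Preliminaries}\label{sec:prelim}

A \emph{body} is a compact convex set with non-empty interior, and we identify it with its boundary. A \emph{smooth solution} is a smooth family of bodies with positive principal curvatures which solves \eqref{eq:flow}. Its support function $S(\nu,t)=\max_{X\in\cK_t}\langle X,\nu\rangle$ satisfies $S_t=-K^\alpha$, so the bodies decrease in time. We write $B_r$ for the closed ball of radius $r$ about the origin, and $\mu=1+n\alpha$. A ball of radius $r$ shrinks to its center in time $r^\mu/\mu$, and if $\cK_t$ is a solution, so is $\lambda\cK_{t/\lambda^\mu}$.

\begin{definition}[viscosity solution, \cite{And00}]
A family of bodies $\cK_t$ on an open interval $I$ is a \emph{viscosity solution} if, for every smooth solution $\cK'_t$ on an interval $[t_1,t_2]\subset I$, each of the inclusions $\cK'_t\subset\cK_t$ and $\cK'_t\supset\cK_t$ holds on $[t_1,t_2]$ whenever it holds at $t_1$.
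\end{definition}

\begin{proposition}[initial value problem]\label{prop:known}
Let $n\ge2$ and $\alpha>0$, and let $\cK\subset\R^{n+1}$ be a body.
\begin{enumerate}[\rm(i)]
\item {\rm\cite{Tso85,Cho85}} If $\partial\cK$ is smooth with positive principal curvatures, a unique smooth solution starts from $\cK$, and it shrinks to a point in finite time. Inclusions between smooth solutions are preserved.
\item {\rm\cite[Theorem 15]{And00}} There is a unique viscosity solution tending to $\cK$ in the Hausdorff distance as $t\to0^+$. It is the limit of the smooth solutions whose initial bodies increase to $\cK$, and it shrinks to a point at a finite time $T$.
\item {\rm\cite{And99}} If $n=2$ and $\alpha=1$, this solution is $C^{1,1}$ for $0<t<T$, and it converges to a round point at $T=\Vol(\cK)/4\pi$.
\end{enumerate}
\end{proposition}

By uniqueness, these solutions keep the symmetries of $\cK$. The next lemma combines comparison with balls (cf.\ \cite[Theorem 5]{And00}) with the dilation argument of \cite[Lemma 2.6]{CCD24}.

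\begin{lemma}[compactness]\label{lem:compact}
Let $\cK^j_t$, $t\in[-T_j,0]$, be smooth solutions such that $B_{1/2}\subset\cK^j_0\subset B_R$ for a fixed $R$, and $\operatorname{diam}\cK^j_{-T_j}\to\infty$. Then $T_j\to\infty$, and a subsequence converges in the Hausdorff distance, at every $t\le0$, to an ancient viscosity solution $\cK_t$. This solution can be continued until it shrinks to a point.
\end{lemma}

\begin{proof}
Let $\theta\in(0,1)$ and $q\in\cK^j_t$. By convexity, $\cK^j_t$ contains the ball $(1-\theta)q+B_{\theta/2}$. Comparison with these balls gives
\begin{equation}\label{eq:modulus}
(1-\theta)\cK^j_t\subset\cK^j_{t'}\subset\cK^j_t
\qquad\text{if } t\le t'\le0 \text{ and } t'-t<(\theta/2)^\mu/\mu .
\end{equation}
Iterating with $\theta=\frac12$ shows that $\cK^j_t$ lies in the ball of radius $2^{1+\mu4^\mu|t|}R$. Hence $T_j\to\infty$. On compact time intervals the support functions are uniformly bounded, thus uniformly Lipschitz in $\nu$, and they are equicontinuous in $t$ by \eqref{eq:modulus}. The Arzel\`a--Ascoli theorem yields a subsequential limit $\cK_t\supset B_{1/2}$ which is continuous in $t$.

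Let $\cK'_t$ be a smooth solution on $[t_1,t_2]\subset(-\infty,0)$, and translate space so that $0\in\Int\cK'_{t_1}$. If $\cK'_{t_1}\subset\cK_{t_1}$ and $\lambda<1$, then $\lambda\cK'_{t_1}\subset\cK^j_{t_1}$ for large $j$. Comparing smooth solutions and letting $j\to\infty$, we get
\[
\lambda\cK'_t\subset\cK_{t_1+\lambda^\mu(t-t_1)}\qquad\text{for } t\in[t_1,t_2].
\]
Letting $\lambda\uparrow1$ gives $\cK'_t\subset\cK_t$. The opposite inclusion is treated in the same way with $\lambda\downarrow1$. Thus $\cK_t$ is a viscosity solution. By Proposition \ref{prop:known}(ii), it agrees on $(-1,0)$ with the solution starting from $\cK_{-1}$, which provides the continuation.
\end{proof}

From now on $n,k,\alpha,m,\delta$ are as in Theorem \ref{thm:main}, and $c,C$ denote positive constants depending only on $n,k,\alpha$. A smooth symmetric solution has the form
\[
\cK_t=\{|y|\le l(t),\ |x|\le f(|y|,t)\}.
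\]
We call $l$ its \emph{length} and $f(s,t)$ its \emph{profile}. The profile is smooth and positive for $0\le s<l$, and $f_s,f_{ss}<0$ for $0<s<l$. With $Q=(1+f_s^2)^{1/2}$, the principal curvatures are
\[
\frac{-f_{ss}}{Q^3},\qquad \frac{-f_s}{sQ},\qquad \frac1{fQ},
\]
with multiplicities $1$, $k-1$ and $n-k$. Since $-f_t=QK^\alpha$ and $(n+2)\alpha>1$, it follows that
\begin{equation}\label{eq:profile}
-f_t\le\Bigl[(-f_{ss})\Bigl(\frac{-f_s}{s}\Bigr)^{k-1}f^{k-n}\Bigr]^\alpha
\qquad\text{for } 0<s<l .
\end{equation}

\section{A priori estimate for width}\label{sec:width}

Let $d\omega$ be the area measure of $\mathbb S^n$, and let $d\sigma$ be the probability measure proportional to $|\nu_{n+1}|\,d\omega$. Note that $e_{n+1}$ is one of the $y$-directions. We measure the size of a solution by
\[
L(t)=\frac14\int_{\mathbb S^n}S(\nu,t)\,d\sigma .
\]

\begin{lemma}[decay of length]\label{lem:length}
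Every smooth symmetric solution in $\cC$ satisfies
\[
4L-1\le l\le CL,\qquad -L'/L\ge cL^{-m}.
\]
\end{lemma}

\begin{proof}
The first claim follows from $l|\nu_{n+1}|\le S\le l+1$. Next,
\[
\int_{\mathbb S^n}K^{-1}|\nu_{n+1}|\,d\omega=\int_{\Sigma_t}|\nu_{n+1}|
\]
is twice the volume of the projection of $\cK_t$ along $e_{n+1}$, and this projection lies in $[-1,1]^{n+1-k}\times[-l,l]^{k-1}$. Jensen's inequality for the convex function $z\mapsto z^{-\alpha}$ therefore gives
\[
-4L'=\int K^\alpha\,d\sigma\ge\Bigl(\int K^{-1}\,d\sigma\Bigr)^{-\alpha}\ge c\,l^{-(k-1)\alpha}\ge cL^{1-m}.\qedhere
\]
\end{proof}

Given a number $L_0\ge1$, we define the permitted loss of width by
\[
\eta(t)=
\begin{cases}
0&\text{if } k\alpha>1,\\
\frac14\bigl(L_0/L(t)\bigr)^\delta&\text{if } k\alpha\le1.
\end{cases}
\]

\begin{lemma}[barrier]\label{lem:barrier}
There is $L_0=L_0(n,k,\alpha)\ge1$ with the following property. Let $\cK_t\subset\cC$, $t\in[t_1,t_2]$, be a smooth symmetric solution with $L\ge L_0$, and let $\varepsilon\in(0,\frac14]$. If $\cC(1-\varepsilon,2L(t_1))\subset\Int\cK_{t_1}$, then
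\[
\cC\bigl(1-\varepsilon-\eta(t),\,L(t)\bigr)\subset\cK_t\qquad\text{for all } t\in[t_1,t_2].
\]
\end{lemma}

\begin{proof}
If $k\alpha>1$, fix $p=p(k,\alpha)\ge1$ with $\alpha(kp-1)\ge p$. Otherwise let $p=1$. On the region $0\le s\le2L(t)$, consider
\[
\phi(s,t)=1-\varepsilon-\eta(t)-\xi^{p+1},\qquad \xi=\Bigl(\frac{s}{L(t)}-1\Bigr)_+ .
\]
The profile is smooth and positive on this region, since $l\ge4L-1\ge3L$. It suffices to prove that $f>\phi$ there. This holds at time $t_1$. Suppose that equality first occurs at $(s,t)$.

We have $s\ne2L$ because $\phi(2L,t)<0$. We also have $s>L$, because $(f-\phi)_s=f_s<0$ on $(0,L]$. Hence $0<\xi<1$, and at $(s,t)$
\[
-f_s=-\phi_s\le\frac{C\xi^p}{L},\qquad
-f_{ss}\le-\phi_{ss}\le\frac{C\xi^{p-1}}{L^2},\qquad
-\phi_t\le-f_t .
\]
Moreover, concavity gives $f(s,t)\ge(1-s/l)f(0,t)\ge\frac13\phi(0,t)\ge\frac16$. So \eqref{eq:profile} yields
\[
-f_t\le CL^{-2k\alpha}\xi^{\alpha(kp-1)} .
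\]
On the other hand, by Lemma \ref{lem:length},
\[
-\phi_t=-\frac{L'}{L}\Bigl(\delta\eta+(p+1)\frac sL\,\xi^p\Bigr)\ge cL^{-m}(\eta+\xi^p).
\]
Since $2k\alpha=m+\delta$, we conclude that
\[
L^\delta(\eta+\xi^p)\le C_1\,\xi^{\alpha(kp-1)}
\]
for some $C_1=C_1(n,k,\alpha)$. If $k\alpha>1$, the choice of $p$ gives $L_0^\delta\le L^\delta\le C_1$. If $k\alpha\le1$, the choice of $\eta$ gives $\frac14L_0^\delta\le C_1$. Both are impossible once $L_0^\delta>4C_1$.
\end{proof}

\section{Ancient pancake and sausage}\label{sec:proof}

\begin{definition}[approximating flows]\label{def:approx}
For each large integer $j$, choose a smooth symmetric body $\mathcal P_j$ with positive principal curvatures such that
\[
\cC\bigl(1-\tfrac1j,\,j-\tfrac1j\bigr)\subset\Int\mathcal P_j\subset\cC(1,j).
\]
For instance, take $\{|x|^{2N}+|y/j|^{2N}+\frac1N(|x|^2+|y/j|^2)\le1\}$ with a large integer $N=N(j)$. Let $\cK^j_t\subset\cC$ be the smooth solution starting from $\mathcal P_j$.
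\end{definition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $L_j,\eta_j$ be the functions $L,\eta$ of $\cK^j_t$. For large $j$, Lemma \ref{lem:length} shows that initially
\[
L_j\ge c(j-1)>L_0,\qquad 2L_j\le\tfrac12(j+1)\le j-\tfrac1j .
\]
As the solution shrinks to the origin, $L_j$ decreases to zero. We translate time so that $L_j(0)=L_0$, and call the initial time $-T_j$. Lemma \ref{lem:barrier} with $\varepsilon=\frac1j$ gives
\begin{equation}\label{eq:inclusion}
\cC\bigl(1-\tfrac1j-\eta_j(t),\,L_j(t)\bigr)\subset\cK^j_t\qquad\text{for } t\in[-T_j,0].
\end{equation}
In particular $B_{1/2}\subset\cK^j_0$, while $\cK^j_0\subset B_{CL_0+1}$ by Lemma \ref{lem:length}. So Lemma \ref{lem:compact} provides an ancient viscosity solution $\cK_t$. It is symmetric, lies in $\cC$, and shrinks to a point, which by symmetry is the origin.

By Lemma \ref{lem:length} we have $(L_j^m)'\le-c$, and hence $L_j(t)\ge c|t|^{1/m}$ for $t\in[-T_j,0)$. Thus $\eta_j(t)\le A|t|^{-\delta/m}$, where $A$ is independent of $j$ and $A=0$ if $k\alpha>1$. Letting $j\to\infty$ in \eqref{eq:inclusion} proves \eqref{eq:main}.
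\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:pancake} and \ref{thm:sausage}]
By scaling, we may assume that $b=1$ and that $B$ is the unit disk. By \eqref{eq:main}, the part of $\Sigma_t$ over $\{|y|<c|t|^{1/m}\}$ is given by $|x|=f(|y|,t)$ with $1-A|t|^{-\delta/m}\le f\le1$. Therefore $\Sigma_t\to\partial\cC$ locally uniformly as $t\to-\infty$, and if $k\alpha>1$, then
\[
\{|x|=1,\ |y|\le c|t|^{1/m}\}\subset\Sigma_t
\]
at all sufficiently negative times. For $n=2$, $k=1$ and $\alpha>\frac12$, this is Theorem \ref{thm:sausage}. For $n=k=2$ and $\alpha=1$, we have $k\alpha>1$, and the last set is a pair of flat disks of radius $c|t|^{1/2}$. Each $\Sigma_t$ is then $C^{1,1}$ by Proposition \ref{prop:known}(iii), applied to $\cK_{t-1}$. This proves Theorem \ref{thm:pancake}.
\end{proof}

\section{Further properties}\label{sec:further}

Sections 4 and 6 of \cite{CCN25} give some information beyond the two main theorems. We sharpen the bound on the flat sides given there, and recover the behavior of the sausages near extinction. For $\alpha>1$, the sausage of \cite{CCN25} consists by construction of two translators at early times; we make no claim of this kind about ours.

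\subsection{Radius of the flat sides}

When $n=k=2$ and $\alpha=1$, the volume can replace $L$, and the constants become explicit.

\begin{proposition}
The pancake in Theorem \ref{thm:pancake} can be chosen to converge to a round point at the origin as $t\to0$, with flat sides whose radius $\rho(t)$ satisfies
\[
\sqrt{2|t|/b}-2b\le\rho(t)\le\sqrt{2|t|/b}\qquad\text{for } t\le-8b^3 .
\]
\end{proposition}

For $b=\frac\pi2$, this implies the bound of \cite{CCN25} that $\rho(t)^2\ge\frac12|t|$ for $t\le-100$.

\begin{proof}
Let $b=1$. Volume decreases at the rate $\int_{\Sigma_t}K=4\pi$, so we may translate time in Definition \ref{def:approx} to have $\Vol(\cK^j_t)=4\pi|t|$. Since $\cK^j_t\subsetneq\cC(1,l)$, we get $\Lambda:=\sqrt{2|t|}<l\le j$. For $t\le-8$ and $0\le s\le\Lambda$, we claim that
\[
f>\psi:=1-\tfrac1j-\tfrac14\zeta^2,\qquad \zeta=(s-\Lambda+2)_+ .
\]
Since $\psi<0$ for $s\ge\Lambda-\frac1j$, this holds initially and at $s=\Lambda$. As in Lemma \ref{lem:barrier}, a first contact point has $\zeta>0$, and so $s>\Lambda-2\ge\Lambda/2$. At that point \eqref{eq:profile} gives the contradiction
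\[
\frac{\zeta}{2\Lambda}=-\psi_t\le-f_t\le\frac{\psi_{ss}\psi_s}{s}=\frac{\zeta}{4s}<\frac{\zeta}{2\Lambda}.
\]
Thus $\cC(1-\frac1j,\Lambda-2)\subset\cK^j_t$. The bodies $\cK^j_{-8}$ contain $B_{1/2}$ and have volume $32\pi$, so they are uniformly bounded. Lemma \ref{lem:compact}, with final time $-8$, yields a pancake with $\rho\ge\Lambda-2$ and $2\pi\rho^2\le\Vol(\cK_t)=4\pi|t|$. Proposition \ref{prop:known}(iii) gives the remaining claims.
\end{proof}

\subsection{Extinction of the sausages}

\begin{proposition}
The sausages of Section \ref{sec:proof} are smooth and strictly convex near their extinction time $T$, and they converge to round points.
\end{proposition}

\begin{proof}
Choose $t_0<t_1<t_2<t_3<T$ with $\cK_{t_1}\subset\Int\cK_{t_0}$. By Proposition \ref{prop:known}(ii), we can approximate the solution on $[t_0,t_3]$ by smooth symmetric ones. For these, the Harnack inequality \cite{Cho91,And94} states that $(t-t_0)^\gamma K^\alpha(\nu,t)$ is non-decreasing in $t$, where $\gamma=\frac{2\alpha}{2\alpha+1}$. Integrating $S_t=-K^\alpha$, we obtain for $t\in[t_1,t_2]$
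\[
(1-\gamma)\frac{S(\nu,t_0)-S(\nu,t_1)}{t_2-t_0}\le K^\alpha(\nu,t)\le\Bigl(\frac{t_3-t_0}{t_1-t_0}\Bigr)^\gamma\frac{S(\nu,t_0)}{t_3-t_2}.
\]
So $K$ has positive upper and lower bounds which are uniform for all close approximations.

Consider a point at distance $r$ from the axis whose normal makes an angle $\varphi\in(0,\frac\pi2]$ with $e_3$. Projecting the cap above it gives
\[
\pi r^2=\int_{\{\nu_3\ge\cos\varphi\}}K^{-1}\nu_3\,d\omega,
\qquad\text{while}\qquad
\pi\sin^2\varphi=\int_{\{\nu_3\ge\cos\varphi\}}\nu_3\,d\omega .
\]
Hence the square of the principal curvature $\sin\varphi/r$ lies between $\min K$ and $\max K$, and both principal curvatures have uniform positive upper and lower bounds. The concave equation $S_t=-\det(\nabla^2S+Sg_{\mathbb S^2})^{-\alpha}$ is therefore uniformly parabolic on $[t_1,t_2]$. Krylov's interior H\"older estimate for second derivatives \cite{Kry87} and the Schauder estimates bound all derivatives of $S$ at time $t_2$. So $\Sigma_{t_2}$ is smooth with positive principal curvatures. From then on the solution is smooth, and it converges to a round point by \cite{AGN16,BCD17}, since $\alpha>\frac14$.
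\end{proof}

\end{document}
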